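\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Snell's law for black holes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Around a static spherical black hole, Snell's law keeps the impact parameter constant along a ray. It thereby ties the escape cone at every radius to the period of the photon sphere. We prove an integral version of the law that needs no symmetry, stationarity or field equation. A flash of light has a distinguished echo of every order. Once no more rays arrive at normal incidence, the delay for each half turn lies between $\pi$ times the least and $\pi$ times the greatest impact parameter received in the meantime. When the edges of the escape cones are convex, a certain mean of their radii is exactly the same on every sphere around the hole and fixes the echo period. We apply the law to thick time-dependent lenses and to deformed Schwarzschild black holes.
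\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
A gravitational field acts on light like a refracting medium. If the field is static and spherical, Snell's law says that
\begin{equation}\label{eq:bouguer}
b=\mu r\sin\psi
\end{equation}
is constant along a ray. Here $r$ is the areal radius, $\mu=|g_{tt}|^{-1/2}$, and $\psi$ is the locally measured angle of incidence. Zheng and Zheng \cite{Zheng} sought a differential form of this law for the Schwarzschild metric, starting from the Huygens principle and phase matching. They used it to discuss the photon sphere and the cone of escaping rays, which they named after Oppenheimer and Snyder. Their formula needs a correction, recalled in Section~\ref{sec:2}. The exact cone is due to Synge \cite{Synge}.

For a black hole Eq.~(\ref{eq:bouguer}) has two main consequences. The edge of the escape cone has the same value $b_c$ at every radius. The images of a flash follow one another at intervals tending to $2\pi b_c$ per turn \cite{Bozza,Kocherlakota}. Both statements have counterparts for the Kerr metric, thanks to Carter's constant \cite{Carter,Gralla}.

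These results rest on constants of motion. A general deformation destroys the constants and can make the edge of the cone fractal \cite{Berens}. If it depends on time, even energy and \'etendue cease to be conserved. Two kinds of result are available in this generality. Snell's law at a single interface holds for arbitrary anisotropic, time-dependent media \cite{Javaloyes}, but it is local. Morse theory guarantees infinitely many images \cite{Uhlenbeck,Hasse}, but does not say when they arrive.

We show that both consequences survive without any symmetry. Surround the hole with a sphere of observers, labelled by unit vectors $n$. Each arriving ray has an impact covector $p$, whose length generalizes Eq.~(\ref{eq:bouguer}). We define the arrival time $t_k(n)$ of the echo of order $k$ and prove
\begin{equation}\label{eq:half}
\pi\min|p|\le t_{k+1}(-n)-t_k(n)\le\pi\max|p| .
\end{equation}
The extremes are taken over the rays that reach the sphere between the two echoes. Eq.~(\ref{eq:half}) is neither perturbative nor asymptotic: it applies as soon as the last ray with $p=0$ has passed. It is a case of Theorem~\ref{thm:1}, which allows for cones of any convex shape. Theorem~\ref{thm:2} then gives a quantity that is conserved from sphere to sphere and takes the place of $b_c$. We know of no earlier relation of either kind for a metric without Killing vectors.

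The topological ideas come from the theory of closed geodesics. Joining loops bounds their minimax lengths from above, and cutting them, in the manner of Goresky and Hingston \cite{GH}, bounds the lengths from below. Hingston and Rademacher \cite{HR} combined the two operations to prove linear growth of minimax lengths on Finsler spheres. Their theorem has recently been extended to the two-sphere and to Reeb flows \cite{COS}. Our contribution is to carry these operations over to light signals in a spacetime about whose interior optics nothing is known, using only the rays received on one sphere.

Section~\ref{sec:2} fixes the setting. Section~\ref{sec:3} turns the Huygens principle into a rule for deforming signals, and Section~\ref{sec:4} defines the echoes. Snell's law is proved in Section~\ref{sec:5} and applied in Sections~\ref{sec:6} and \ref{sec:7}. Section~\ref{sec:8} concludes.

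\section{Phase matching and gravity}\label{sec:2}
We describe the exterior of the hole by a smooth metric $g$ of signature $(-+++)$ on $\mathbb R\times S$, where $S=\mathbb R^3\setminus\{0\}$. The coordinates are $(t,x)$, the horizon lies at $x\to0$, and the speed of light is one. We assume throughout:
\begin{itemize}
\item[(A)] The slices $t=\mbox{const}$ are spacelike Cauchy surfaces.
\item[(B)] The lines $x=\mbox{const}$ are timelike. The time $N(t,x,dx)$ that light needs to cover $dx$ satisfies $N\le C(1+t)|dx|$ for $t\ge0$ and $x$ in any compact set, with $C$ depending on the set.
\end{itemize}
Condition (B) is a growth condition like Uhlenbeck's \cite{Uhlenbeck}. It prevents solutions of $\dot t=N(t,x,\dot x)$ from blowing up, so light can be guided along any path in $S$ in finite time. It is automatic for a static metric. It holds for the Kerr exterior after replacing $\phi$ by $\phi-\varpi(r,\theta)t$, where $\partial_t+\varpi\partial_\phi$ is timelike and $\varpi=0$ at large $r$. No smallness assumption or energy condition is made.

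A flash is emitted at $q=(0,x_0)$. By a \emph{ray} we mean a future null geodesic from $q$. The observers sit at $x=Rn$, with $R\ne|x_0|$, and their world lines form a timelike tube. Every meeting of a ray with the tube counts as an arrival. If the ray has tangent $\dot\sigma$ there, we define $\nu>0$ and $p\in T_n^*S^2$ by
\begin{equation}\label{eq:p}
g(\dot\sigma,X)=-\nu\,[\,dt(X)-p(dn(X))\,]
\end{equation}
for all $X$ tangent to the tube. This is phase matching: the wave front sweeps over the sphere according to $dt=p(dn)$. The rays arriving up to a given time form a compact set, on which $p$ is continuous. In a static spherical field $|p|$ is the quantity in Eq.~(\ref{eq:bouguer}).

For the Schwarzschild metric put $f=1-r_s/r$. Let $\alpha$ be the coordinate angle of Ref.~\cite{Zheng}, so that $dr=\cos\alpha\,dl$ and $r\,d\phi=\sin\alpha\,dl$. Along a ray $|dt|=V\,dl$ with $V=|f|^{-1}[1-(r_s/r)\sin^2\alpha]^{1/2}$. The conserved ratio $r^2|d\phi|/|f\,dt|$ is therefore
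\begin{equation}\label{eq:schw}
b=\frac{r\sin\alpha}{\sqrt{1-(r_s/r)\sin^2\alpha}}
\end{equation}
on both sides of the horizon. This is the standard orbit equation. Outside the horizon it equals $r(V\sin\alpha+\cos\alpha\,\partial_\alpha V)$. The second term, due to anisotropy, is missing from Eq.~(8) of Ref.~\cite{Zheng}. Setting $\alpha=\pi/2$ and minimizing over $r$ places the photon sphere at $3r_s/2$ rather than $2r_s$, with $b_c=3\sqrt3\,r_s/2$.

Without symmetry the cones are not round, and we describe their shape by a \emph{norm} $F$. This is a continuous function on $TS^2$ that is convex and positively homogeneous on each tangent plane, and positive on nonzero vectors. Its dual is
\[
F^*(p)=\max\{p(v):F(v)=1\}.
\]
Any continuous family of convex curves around $p=0$, one for each observer, has the form $F^*=1$. The $F$-length of a path $\gamma$ on $S^2$ is $\int F(\dot\gamma)\,ds$.

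\section{Huygens principle for signals}\label{sec:3}
A \emph{signal} is a future causal curve $\sigma$ from $q$, parametrized by $t=Ts$ with $0\le s\le1$. Thus $T$ is its arrival time. Choose a frame $e_I$, $I=0,\dots,3$, orthonormal up to a common factor, with $dt(e_0)=1$ and $e_1,e_2,e_3$ tangent to the slices. Then
\begin{equation}\label{eq:control}
\dot\sigma=w^I(s)\,e_I(\sigma),\qquad w^0=T,\quad|\vec w(s)|\le T .
\end{equation}
By (A) every measurable $w$ of this form defines a signal. The signals therefore form a convex cone $W$.

We give $W$ the topology of uniform convergence of curves. Since Eq.~(\ref{eq:control}) is linear in $w$, this is the weak$^*$ topology of $w$ when $T$ is bounded. The signals with $T\le T_1$ form a compact set. Let $E\subset W$ consist of the signals that end on the tube, and $E_n$ of those that reach the observer $n$. A superscript, as in $E^{T_1}$, restricts to $T\le T_1$.

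A variation $\delta w$ moves the end point by
\[
D_w\,\delta w=\int_0^1U(s)\,\delta w^I(s)\,e_I\,ds ,
\]
where $U(s)$ propagates the linearization of Eq.~(\ref{eq:control}) from $s$ to $1$. For fixed $w'$ the vector $D_w(w'-w)$ is continuous on $W$, because $U$ converges uniformly when $w$ converges weakly$^*$. It is also locally Lipschitz in the supremum norm of $w$. Its non-negative multiples, for $w'\in W$, form a convex cone $C_w$.

Call a vector $X$ at the end point \emph{admissible} unless $\sigma$ is a ray and $g(\dot\sigma(1),X)\ge0$. The first lemma says that the end point can be moved in any direction that does not keep up with a wave front. Its proof is that of Pontryagin's maximum principle.

\begin{lemma}\label{lem:1}
If $T>0$ and $X$ is admissible, then $X$ lies in the interior of $C_w$.
\end{lemma}
\begin{pf}
Otherwise there is a covector $\xi\ne0$ with $\xi(X)\ge0$ and $\xi\le0$ on $C_w$. Transport it back along $\sigma$ by $\xi(s)=\xi\circ U(s)$. Put $\xi_I=\xi(e_I)$ and $h=\xi_0+|\vec\xi\,|$. For all $w'\in W$,
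\[
\int\xi_Iw'^I\,ds\le\int\xi_Iw^I\,ds .
\]
Since $W$ is a cone, the right side is zero. Maximizing the left side gives $\int h\,ds\le0$. But $\xi_Iw^I\le Th$ pointwise. Hence $\int h\,ds=0$, and $\vec\xi\cdot\vec w=T|\vec\xi\,|$ almost everywhere.

The transport equation is $\dot\xi_I=w^J\xi([e_J,e_I])$, so $w^I\dot\xi_I=0$. Moreover $T\dot h=w^I\dot\xi_I$ almost everywhere. Where $\vec\xi\ne0$ this follows from $\vec w=T\vec\xi/|\vec\xi\,|$. Elsewhere it holds because a Lipschitz function has zero derivative almost everywhere on its zero set.

Thus $h\equiv0$, and $\vec\xi$ never vanishes. The pair $(\sigma,\xi)$ solves Hamilton's equations for $Th$ on the light cone $h=0$. So $\sigma$ is a ray and $\xi$ is a positive multiple of $g(\dot\sigma,\cdot)$. Then $X$ is not admissible.
\end{pf}

All families below are continuous, with parameter $\zeta$ in a finite polyhedron $Z$.

\begin{lemma}\label{lem:2}
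(a) Let $\sigma_\zeta\in E$. Let $y_\zeta(s)$, $0\le s\le1$, be curves on the tube that start at the end points of $\sigma_\zeta$ and depend continuously on $\zeta$ in $C^1$. Suppose that $\dot t>p(\dot n)$ along $y_\zeta$, for every ray arriving at $y_\zeta(s)$. Then $\sigma_\zeta$ extends to a family $\sigma_{\zeta,s}\in E$ ending at $y_\zeta(s)$.

(b) Suppose that $F^*(p)>\lambda>0$ for all rays arriving during $[T_1,T_2]$. Then $E^{T_2}$ has a deformation retraction onto $E^{T_1}$ in which arrival times above $T_1$ fall at unit rate and the end points move with $F(dn/dt)<1/\lambda$.
\end{lemma}
\begin{pf}
Identify vectors with their frame components. By Lemma~\ref{lem:1} an admissible vector lies inside a simplex with vertices in $C_w$. Using barycentric coordinates we obtain, for all nearby pairs $(w,X)$, a variation
\begin{equation}\label{eq:lift}
Y=\sum_ic_i(w,X)\,(w_i-w),\qquad D_wY=X ,
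\end{equation}
with finitely many fixed $w_i\in W$ and $c_i\ge0$. A finite Lipschitz partition of unity extends Eq.~(\ref{eq:lift}) to a neighbourhood of any compact set of admissible pairs.

A solution of $dw/ds=Y$ stays in the convex hull of its initial value and the $w_i$. This is therefore an ordinary differential equation on a finite-dimensional simplex. Its coefficients are Lipschitz on the simplex and continuous in the initial signal, so its solutions depend continuously on the data.

For (a) take $X=\dot y_\zeta(s)$. By Eq.~(\ref{eq:p}) it is admissible for every signal ending at $y_\zeta(s)$, and these pairs form a compact set. The end point of the solution follows $y_\zeta$, so the solution stays in this set and exists for all $s$.

For (b) take any signal of $E$ arriving during $[T_1,T_2]$. Choose a smooth field $v$ on $S^2$ with $F(v)<1/\lambda$, and with $p(v)>1$ at the end point if the signal is a ray. The field $X=-\partial_t-v$ is tangent to the tube and admissible for that signal. Extend it smoothly off the tube, lift it locally by Eq.~(\ref{eq:lift}), and patch finitely many such lifts. The end point then moves along a convex combination of these fields. It stays on the tube, and $F(dn/dt)<1/\lambda$ by convexity. Stop each signal when $T=T_1$.
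\end{pf}

We also use three elementary ways to prolong a signal, each continuous in the data. It can wait at an observer. It can be guided along a path in $S$, by (B). Over a bounded range of times, it can pass to a nearby observer along the short arc in a time proportional to the distance.

Let $t_*$ be the supremum of the times at which a ray arrives with $p=0$, that is, at normal incidence.

\begin{lemma}\label{lem:3}
If $T_1>t_*$, then $E^{T_1}$ is nonempty and weakly contractible.
\end{lemma}
\begin{pf}
The map $W\to S$ giving the spatial end point is a Serre fibration. Indeed, subdivide a homotopy $x_\zeta(s)$ so that on each step $[s_i,s_{i+1}]$ the segment from $x_\zeta(s_i)$ to $x_\zeta(s)$ misses the origin, and guide the signals along these segments. The space $W$ is contractible, by truncating signals. The sphere $|x|=R$ is a deformation retract of $S$, so its preimage $E$ is weakly contractible.

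A family in $E^{T_1}$ can thus be contracted within some $E^{T_2}$. By compactness $|p|$ is bounded away from zero during $[T_1,T_2]$. Lemma~\ref{lem:2}(b) then retracts $E^{T_2}$ onto $E^{T_1}$, which proves both claims.
\end{pf}

\section{Echoes and their order}\label{sec:4}
Let $\Omega(n,n')$ be the space of continuous paths from $n$ to $n'$ on $S^2$. We use coefficients in $\mathbb Z_2$. Under concatenation the homology of these spaces is the polynomial ring on one generator of degree one \cite{BS}. The generator is a circle of paths that sweeps out the sphere once. So in each degree $k\ge0$ there is one nonzero cohomology class $\omega_k$.

A family of paths has \emph{order} $k$ if $\omega_k$ pulls back to a nonzero class on $Z$. Order is unchanged by homotopy and by appending a fixed path. Concatenating families of orders $k$ and $j$ gives a family of order $k+j$ on the product of the parameter spaces.

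Let $\ell_k(n,n')$ be the infimum, over families of order $k$ continuous in $C^1$, of the greatest $F$-length in the family. Changing the end points alters $\ell_k$ by an amount bounded independently of $k$. For loops $\ell_{k+j}\le\ell_k+\ell_j$. Hence
\begin{equation}\label{eq:mean}
\langle F\rangle=\lim_{k\to\infty}\frac{\ell_k}{\pi k}
\end{equation}
exists. It is the based-loop form of the invariant of Ref.~\cite{HR}, and we call it the \emph{mean radius} of the curves $F^*=1$.

On the round unit sphere two generic points are joined by one geodesic of each index $k$, with length between $k\pi$ and $(k+1)\pi$. Morse theory \cite{Milnor} therefore gives $\langle F\rangle=b$ when all the curves are circles $|p|=b$. Since $\langle F\rangle$ is monotone in $F$, it always lies between the least and greatest $|p|$ on the curves.

A signal projects to the path $\kappa(\sigma)=x(s)/|x(s)|$ on $S^2$. The order of a family in $E_n$ is the order of its projection. We define
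\begin{equation}\label{eq:tk}
t_k(n)=\inf\{T:\ E_n^T\mbox{ contains a family of order }k\}.
\end{equation}
If $\sigma_{\zeta,s}$ is a deformation in $E$ whose end points have directions $\gamma_\zeta(s)$, then
\begin{equation}\label{eq:trace}
\kappa(\sigma_{\zeta,s})\simeq\kappa(\sigma_{\zeta,0})*\gamma_\zeta|_{[0,s]}
\end{equation}
with fixed ends, continuously in $(\zeta,s)$. The homotopy is $\kappa(\sigma_{\zeta,s'})*\gamma_\zeta|_{[s',s]}$ for $0\le s'\le s$.

\begin{lemma}\label{lem:4}
Each $t_k(n)$ is finite, a ray reaches the observer $n$ at that time, and $t_k(n)\to\infty$ as $k\to\infty$.
\end{lemma}
\begin{pf}
Light can be guided radially to the sphere and then along a family of order $k$, so $t_k$ is finite.

If no ray reached $n$ at $t_k$, none would within some $\epsilon$ of it. Take a family of order $k$ and let it wait until $t_k+\epsilon$. Lemma~\ref{lem:2}(a) moves it back to $t_k-\epsilon$, contrary to Eq.~(\ref{eq:tk}).

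Finally, the projections of $E_n^T$ are equicontinuous. They can be deformed simultaneously into inscribed polygons with a fixed number $m$ of vertices. These lie in a manifold of dimension $2m$, so $t_k\ge T$ for $k>2m$.
\end{pf}

We call the ray of Lemma~\ref{lem:4} an \emph{echo of order} $k$.

The last tool describes what happens when paths are cut as they pass a given observer. It is a based version of the product of Ref.~\cite{GH}. Let $\gamma_\zeta$ be a family in $\Omega(n_0,n')$, let $n\ne n_0,n'$, and let $D$ be a small open disc about $n$. Put
\[
\mathcal Y=\{(\zeta,s):\gamma_\zeta(s)\in D\}.
\]
Cut $\gamma_\zeta$ at $s$ and join the cut to $n$ by the short arc. The two pieces define maps $P:\mathcal Y\to\Omega(n_0,n)$ and $Q:\mathcal Y\to\Omega(n,n')$.

\begin{lemma}\label{lem:5}
If the family has order $k+j$, with $j\ge1$, then $P^*\omega_k\cup Q^*\omega_{j-1}\ne0$ on $\mathcal Y$.
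\end{lemma}
\begin{pf}
Put $m=k+j$ and $I=[0,1]$. Let $\mathcal Y_0$ be the closed set where $\gamma_\zeta(s)=n$. Multiply $P^*\omega_k\cup Q^*\omega_{j-1}$ by the pull-back of the generator of $H^2(D,D\setminus\{n\})$. The product lies in $H^{m+1}(\mathcal Y,\mathcal Y\setminus\mathcal Y_0)$. By excision it defines a class in
\[
H^{m+1}(Z\times I,Z\times\partial I)=H^m(Z).
\]
The construction is natural and applies to the whole path space. So this class is the pull-back of a universal class, which is either $0$ or $\omega_m$. It suffices to exclude $0$.

Evaluate on the torus $(S^1)^m$ formed by concatenating $m$ sweeps of the sphere and a fixed path avoiding $n$. Let each sweep pass through $n$ once and transversally. Then $\mathcal Y_0$ consists of $m$ tori of dimension $m-1$. On the $i$th torus, $P$ runs through the first $i-1$ sweeps and $Q$ through the last $m-i$. The product therefore evaluates to $1$ for $i=k+1$ and to $0$ otherwise. The total is $1$.
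\end{pf}

\section{Snell's law for black holes}\label{sec:5}
\begin{theorem}\label{thm:1}
Let $F$ be any norm, $n\ne n'$, $k\ge0$ and $j\ge1$. Put $T_1=t_k(n)$ and $T_2=t_{k+j}(n')$. If $T_1>t_*$, then $T_2>T_1$ and
\begin{equation}\label{eq:main}
\lambda_-\,\ell_{j-1}(n,n')\le T_2-T_1\le\lambda_+\,\ell_j(n,n').
\end{equation}
Here $\lambda_-$ and $\lambda_+$ are the least and greatest values of $F^*(p)$ among the rays that reach the sphere during $[T_1,T_2]$. The upper bound holds whenever $T_2\ge T_1$, whatever the value of $t_*$.
\end{theorem}
\begin{pf}
\emph{Upper bound.} Suppose it fails. Choose $\lambda>\lambda_+$ and $\epsilon>0$ with
\[
T_1+\epsilon+\lambda(\ell_j+2\epsilon)<T_2 .
\]
Take a family of order $k$ in $E_n$ and let it wait until $T_1+\epsilon$. Take also a family of paths $\gamma$ of order $j$ from $n$ to $n'$, with $F$-lengths at most $\ell_j+\epsilon$.

Move the end point of each signal along each $\gamma$ at the rate $\dot t=\lambda[F(\dot\gamma)+\epsilon]$. The time stays in $[T_1,T_2)$, where $p(\dot\gamma)\le\lambda_+F(\dot\gamma)<\dot t$. So Lemma~\ref{lem:2}(a) applies. By Eq.~(\ref{eq:trace}) the result is a family of order $k+j$ in $E_{n'}$. It arrives before $T_2$, a contradiction.

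\emph{Lower bound.} Let $T_3=\max(T_1,T_2)$ and take $\lambda_-$ over $[T_1,T_3]$. It is positive because $T_1>t_*$. We show that $T_3-T_1\ge\lambda_-\ell_{j-1}$. As $\ell_{j-1}(n,n')>0$, this also gives $T_3=T_2>T_1$.

Suppose not. By compactness we can choose $0<\lambda<\lambda_-$ and $\epsilon>0$ such that $T_1-2\epsilon>t_*$, such that $F^*(p)>\lambda$ during $[T_1-2\epsilon,T_3+\epsilon]$, and such that
\begin{equation}\label{eq:short}
T_3-T_1+3\epsilon<\lambda\,\ell_{j-1}(n,n').
\end{equation}
Take a family of order $k+j$ in $E_{n'}$ and let it wait until $T_3+\epsilon$. Lower its arrival time to $T_1-2\epsilon$ by Lemma~\ref{lem:2}(b). Then contract it within $E^{T_1-2\epsilon}$ to a single signal, by Lemma~\ref{lem:3}. We may take that signal to end at an observer $n_0\ne n$, since a slightly earlier signal exists and can be passed along a short arc.

Read backwards, these two steps form a deformation $\sigma_{\zeta,s}$, with the contraction on $[0,\frac12]$ and the rise in arrival time on $[\frac12,1]$. Its end points trace paths $\gamma_\zeta\in\Omega(n_0,n')$. By Eq.~(\ref{eq:trace}) they form a family of order $k+j$. Cut them at $n$ as in Lemma~\ref{lem:5}, and cover $\mathcal Y$ by two open sets:
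\begin{align*}
\mathcal Y_1&=\{\sigma_{\zeta,s}\mbox{ arrives before }T_1-\epsilon\},\\
\mathcal Y_2&=\{s>\tfrac12\}.
\end{align*}

On $\mathcal Y_1$ pass the signals along the short arc to $n$. If $D$ is small they still arrive before $T_1=t_k(n)$, so they contain no family of order $k$. By Eq.~(\ref{eq:trace}), $P^*\omega_k=0$ on $\mathcal Y_1$.

On $\mathcal Y_2$ the path $\gamma_\zeta|_{[s,1]}$ has $F$-length at most $(T_3-T_1+3\epsilon)/\lambda$. If $D$ is small, Eq.~(\ref{eq:short}) makes every path $Q(\zeta,s)$ shorter than $\ell_{j-1}(n,n')$. A change of parameter makes these paths $C^1$, so $Q^*\omega_{j-1}=0$ on $\mathcal Y_2$.

The cup product of the two classes therefore vanishes on $\mathcal Y_1\cup\mathcal Y_2=\mathcal Y$. This contradicts Lemma~\ref{lem:5}.
\end{pf}

For $F(v)=|v|$ and $n'=-n$, the meridians show that $\ell_0=\ell_1=\pi$. The case $j=1$ is then Eq.~(\ref{eq:half}). Applying it twice gives, for a single observer,
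\begin{equation}\label{eq:full}
2\pi\min|p|\le t_{k+2}(n)-t_k(n)\le2\pi\max|p| .
\end{equation}
In the Schwarzschild metric only the radial ray has $p=0$, and it arrives first, so these bounds cover every later echo. The late rays have $|p|\to b_c$. We recover the delay $2\pi b_c$ of Ref.~\cite{Bozza}, and neither constant in Eq.~(\ref{eq:full}) can be improved.

To compare different spheres we need their clocks to keep pace:
\begin{itemize}
\item[(C)] For some direction $n_1$, the function $N(t,Rn_1,\pm n_1)$ is bounded for $t\ge0$ and $R$ in any compact subinterval of $(0,\infty)$.
\end{itemize}
For the Kerr metric we may take $n_1$ along the axis.

\begin{theorem}\label{thm:2}
Under (A)--(C), the number $b=\liminf_kt_k(n_1)/(\pi k)$ is the same on all spheres of observers. On each sphere, and for each norm $F$,
\begin{equation}\label{eq:snell}
\langle F\rangle\liminf F^*(p)\le b\le\langle F\rangle\limsup F^*(p),
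\end{equation}
where the limits are taken as the arrival time tends to infinity. In particular, if the late rays approach convex curves $F_1^*=1$ on one sphere and $F_2^*=1$ on another, then
\begin{equation}\label{eq:equal}
\langle F_1\rangle=\langle F_2\rangle=b .
\end{equation}
\end{theorem}
\begin{pf}
Guiding signals radially along $n_1$ from one sphere to another preserves order and takes a bounded time. So the values of $t_k(n_1)$ on two spheres differ by a bounded amount.

In Eq.~(\ref{eq:main}) take $n'=n_1$, divide by $\pi j$ and let $j\to\infty$. Then let $k\to\infty$ and use Lemma~\ref{lem:4}. The lower bound is available whenever $\liminf F^*(p)>0$, since $t_*$ is then finite. Otherwise it is trivial.
\end{pf}

Eq.~(\ref{eq:equal}) is Snell's law for the edge of the escape cone. For a static spherical hole it reads $\mu_1r_1\sin\psi_1=\mu_2r_2\sin\psi_2$. When the edge is fractal, or never settles, Eq.~(\ref{eq:snell}) still applies. With $F(v)=|v|$ it says that one number $b$ lies in the limiting range of $|p|$ on every sphere.

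\section{Refraction by a thick shell}\label{sec:6}
Theorem~\ref{thm:2} concerns nearly trapped rays. It implies a law for other impact parameters too, because we are free to place a black hole of any size behind a lens.

Let the metric be static and spherical in a thin layer just inside $|x|=R$. Up to a conformal factor it reads there
\begin{equation}\label{eq:optical}
-dt^2+d\rho^2+B(\rho)^2d\Omega^2 .
\end{equation}
Let $B_R$ be the value of $B$ at $|x|=R$. Outside this sphere the metric may vary with angle and time. We require only that the slices be spacelike, that no signal reach infinity in finite time, and that (B) and (C) hold. In this section light may come from any source.

\begin{corollary}\label{cor:1}
Let $0<b<B_R$ and $R'>R$. Suppose that light leaving the sphere $R$ outwards with $|p|\le b$ never returns to it, and can meet the sphere $R'$ only within a fixed time of leaving. Then for every $\epsilon>0$, among the null geodesics that leave with $b-\epsilon<|p|<b$, one reaches $R'$ with $|p'|>b-\epsilon$ and one with $|p'|<b+\epsilon$.
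\end{corollary}
\begin{pf}
Replace the interior by a metric of the form (\ref{eq:optical}), unchanged near $R$, with $\rho$ extending to $-\infty$. Choose $B(0)=b$ and $B>b$ elsewhere. Conditions (A)--(C) hold.

Emit a flash at $\rho=0$. Rays with $|p|=b$ stay there, and those with $|p|<b$ move monotonically in $\rho$. The outgoing ones reach $R$ at the time
\[
\int\big(1-|p|^2/B^2\big)^{-1/2}d\rho ,
\]
which is bounded for $|p|\le b-\epsilon$. So the late rays at $R$ have $|p|\to b$, and $b$ is the constant of Theorem~\ref{thm:2}. On $R'$ that theorem gives $\liminf|p'|\le b\le\limsup|p'|$. Rays that are late at $R'$ were late at $R$, which completes the proof.
\end{pf}

Thus no such shell, however it is shaped or modulated, shifts all the rays of a given impact parameter by a fixed amount in the same sense. For a static spherical shell we recover $|p'|=|p|$. The corollary is akin to the non-squeezing theorems of contact geometry \cite{EKP}, which we have not used.

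\section{Echo period from the shadow}\label{sec:7}
When the late rays approach their limiting curves quickly, the echo times are fixed up to a bounded error.

\begin{corollary}\label{cor:2}
If the arriving rays satisfy $|F^*(p)-1|\le Ce^{-\delta t}$ with $\delta>0$, then for every observer
\begin{equation}\label{eq:period}
t_k(n)=\pi\langle F\rangle\,k+O(1).
\end{equation}
\end{corollary}
\begin{pf}
A change of time $t\to\tau(t)$, with $\tau(0)=0$ and $\tau'$ between positive constants, preserves (A) and (B) and multiplies $p$ by $\tau'$. Take in turn $\tau'=(1\pm Ce^{-\delta t})^{-1}$ for large $t$. Then $\tau-t$ is bounded for $t\ge0$, and the late rays have $F^*\le1$ or $F^*\ge1$ respectively.

Since $\ell_j\le\ell_{j-1}+O(1)$, Theorem~\ref{thm:1} gives
\begin{equation}\label{eq:step}
t_{k+j}(n')-t_k(n)=\ell_j+O(1),
\end{equation}
uniformly for large $k$, all $j\ge1$ and $n\ne n'$. In particular $t_k/k\to\pi\langle F\rangle$. Add $m$ successive steps of Eq.~(\ref{eq:step}), alternating between $n$ and $n'$. Dividing by $m$ and letting $m\to\infty$ yields $\ell_j=\pi\langle F\rangle j+O(1)$. Now insert this in Eq.~(\ref{eq:step}) with $k$ fixed.
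\end{pf}

The hypothesis holds for every sufficiently small smooth stationary deformation of the Schwarzschild metric within a fixed compact shell, integrable or not. Place the observers outside the shell, the flash and the photon sphere. Null geodesics of unit energy define a flow in five dimensions. Before the deformation its trapped set is compact and normally hyperbolic to every order \cite{WZ}. We use the persistence theorem for such sets \cite{HPS}. Under a $C^2$-small change of the flow, the set and its local unstable manifold persist and change little in $C^2$. An orbit that has stayed near the set for a time $s$ lies within $O(e^{-\delta s})$ of that unstable manifold.

Rays from $q$ to the sphere remain in a compact range of $r$. They therefore spend all but a bounded initial and final time near the trapped set. Before the deformation the unstable manifold meets the sphere transversally, in the circles $|p|=b_c$. Afterwards it meets it transversally in $C^2$-nearby curves, which are convex. These are the edges of the shadows seen by the observers, and the arriving rays approach them exponentially. Eq.~(\ref{eq:period}) thus gives the echo period from the shadows alone.

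The mean radius is explicit when $F^*(p)\to1$ and $F$ is invariant under rotations about an axis. Let the curve at colatitude $\theta$ meet the line $p_\phi=0$ at $p_\theta=\beta_+(\theta)$ and $p_\theta=-\beta_-(\theta)$. Convex duality gives
\[
\min_zF(\partial_\theta+z\,\partial_\phi)=\beta_+(\theta).
\]
Every path from the north pole to the south pole therefore has length at least $\int\beta_+d\theta$. A smooth path can come arbitrarily close to this value, and its rotations form a family of order one. Hence $\ell_0=\ell_1=\int\beta_+d\theta$, and likewise with $\beta_-$ for the return. Theorem~\ref{thm:1} with $j=1$ shows that the delays between the poles converge to these two numbers, so
\begin{equation}\label{eq:axi}
\langle F\rangle=\frac1{2\pi}\int_0^\pi(\beta_++\beta_-)\,d\theta .
\end{equation}
Only one chord of each shadow enters. The invariant $\langle F\rangle$ is therefore different from the \'etendue, which measures their areas.

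Eq.~(\ref{eq:axi}) agrees with the known Kerr orbits \cite{Carter,Gralla}. There $\beta_\pm=(\eta+a^2\cos^2\theta)^{1/2}$, where $a$ is the spin and $\eta$ is the Carter constant of the polar photon orbit at unit energy. On that orbit $(r^2+a^2)^2=\Delta(\eta+a^2)$, with $\Delta=r^2-r_sr+a^2$. Hence
\[
\Big|\frac{dt}{d\theta}\Big|=\frac{(r^2+a^2)^2/\Delta-a^2\sin^2\theta}{\beta_+}=\beta_+ ,
\]
and its period is $2\pi$ times the right side of Eq.~(\ref{eq:axi}).

\section{Conclusions}\label{sec:8}
Without symmetry a lens can change the impact parameter of an individual ray, so Eq.~(\ref{eq:bouguer}) does not hold ray by ray. For the wave front as a whole, phase matching and the topology of the exterior are enough to preserve the law. They bound the delays between echoes, Eq.~(\ref{eq:main}), and they keep the mean radius of the escape cone the same on every sphere, Eq.~(\ref{eq:equal}). The link between shadow size and echo period is therefore a property of light around any single black hole obeying (A) and (B), and owes nothing to integrability or to the field equations.

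The results have limits. They belong to geometrical optics and to observers outside the horizon. The echoes of Eq.~(\ref{eq:tk}) are a distinguished sequence, and other images may arrive between them. The bounds involve the rays received in all directions, so one observer needs further information, such as approximate symmetry, to evaluate them. Finally, the law does not express $b$ in terms of the mass, which is a question for the field equations.

\end{document}
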